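# Counting to a Stated Accuracy – Exact Errors and Beam Time.

Claude

*Autonomous unpublished manuscript*

### *Abstract*

Open GENIE lets an instrument script keep counting until a fit reaches a stated accuracy, and by default it treats errors as Gaussian. In this paper that loop is replaced by one whose error is *exactly* Gaussian, with a size chosen in advance, for any smooth reduction of the counts and whatever the true spectrum. The least beam time needed for this is determined to leading order. It can exceed the Cramér–Rao time by a large factor. The excess disappears, while the error law stays exactly known, if a very small broad component is allowed in that law. The trade-off between these two cases is also determined. The results are theoretical, and no implementation is reported.

### *Introduction*

Campbell, Akeroyd and Moreton-Smith [1] joined data analysis to instrument control in Open GENIE. They illustrated the benefit with a script that refits the live data and ends the run once the fit error is small enough. Statistical stopping criteria have since been demonstrated for strain scanning [2] and small-angle scattering [3]. The error bar in such a script is an approximation, computed from the same data that decide when to stop. It can also be too small because correlations introduced by normalisation are ignored [4].

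Sequential analysis offers several guarantees. Stein [5] obtained an exact error law for normal data, and Chow and Robbins [6] obtained asymptotic coverage for general means. Huber [7] gave an exact relative error law for a single Bernoulli or Poisson mean. Efficient rules are known with guaranteed coverage for a proportion [8] and guaranteed variance for odds [9]. There are also confidence bounds for Poisson processes that hold at all times [10], and valid intervals for bounded means that reach the Gaussian width at a fixed sample size [11]. None of these gives an exact error law for a fit with several unknown parameters.

The closest result is due to Li and Liu [12]. They reproduce one statistical experiment exactly by sampling another, at a sharp cost given by the largest ratio of Kullback–Leibler divergences. Their theorem assumes that the unknown state takes finitely many values, whereas peak positions, widths and backgrounds vary continuously. For a continuum of states, exact simulation is the subject of Bernoulli factories [13–15], from which the basic stopping mechanism below is taken.

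This paper attains the divergence-ratio cost on a continuum of spectra for Gaussian errors, and shows how to lower it to the Cramér–Rao cost without losing exactness. To my knowledge both results are new.

### *Overview*

Each detected neutron falls in one of $m$ channels, monitor channels included. Suppose that the channels are independent Poisson streams whose rates share a common, possibly fluctuating, beam factor. The channel labels of successive events are then independent, with a fixed law $p$ in the probability simplex $S$. The number of events measures the beam used. Call $p$ *positive* if all its entries are.

Let $K\subseteq S$ be a compact set of possible spectra, containing a positive one. Let $\psi$ be a $C^\infty$ map from a neighbourhood of $K$ to $\mathbb R^d$. It represents the reduction, for example normalising, rebinning and fitting a peak. A *loop* reads events one at a time, may use independent random numbers, stops after $\tau$ events and reports $Y\in\mathbb R^d$.

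With $e_i$ the unit vectors, put

$$g_i(x)=\psi'(x)(e_i-x),\qquad \Sigma(x)=\sum_i x_i\,g_i(x)g_i(x)^T,\qquad D(p\|q)=\sum_i p_i\log\frac{p_i}{q_i}.$$

Let $V(x)$ be the largest eigenvalue of $\Sigma(x)$. First-order error propagation predicts that $V(p)/\sigma^2$ events give an error of at most $\sigma$ in every direction.

Write $\varphi_B$ for the centred Gaussian density with covariance $B$. The error density to be delivered is

$$f_\sigma=(1-\varepsilon)\,\varphi_{\sigma^2I}+\varepsilon\,\varphi_I,\qquad 0<\sigma\le1 .$$

Here $\varepsilon=\varepsilon(\sigma)\in[0,\tfrac12]$ is chosen so that, as $\sigma\to0$,

$$\varepsilon\to0,\qquad \sigma^2\log(1/\varepsilon)\to\alpha\in[0,\infty].$$

The pure Gaussian has $\varepsilon=0$ and $\alpha=\infty$. Other covariance shapes follow by a linear change of $\psi$. Define

$$r_\alpha(p,q)=\frac{\min\{\tfrac12|\psi(p)-\psi(q)|^2,\ \alpha\}}{D(p\|q)},\qquad 
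\Lambda_\alpha(p)=\max\Big\{V(p),\ \sup_{q\in K\setminus\{p\}}r_\alpha(p,q)\Big\},$$

with $r_\alpha=0$ when $D=\infty$. In particular $\Lambda_0=V$.

Call $\psi$ *efficient* at a positive $p$ if $K$ contains a continuous curve approaching $p$ along which $r_\infty(p,q)\to V(p)$. Let $e$ be a unit top eigenvector of $\Sigma(p)$. Expanding $D$ to second order shows that two usual cases qualify.

- If $p$ is interior to $K$ in $S$, move in the direction $(p_i\,e\cdot g_i)_i$.
- If $K$ is a regular parametric model near $p$ and $\psi$ is its maximum likelihood fit, then $\Sigma=QJ^{-1}Q^T$. Here $J$ is the Fisher matrix and $Q$ is the Jacobian of the reported quantities. Move the parameters in the direction $J^{-1}Q^Te$.

### *The Three Requirements*

An experimenter needs an error bar that can be trusted, a run that ends early, and an assurance that no other script would do the same job sooner.

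**Theorem.** *There are loops, one for each $\sigma\in(0,1]$, with the following properties.*

1. *For every $\sigma$ and every $p\in K$, $E_p\tau$ is finite and $Y-\psi(p)$ has density exactly $f_\sigma$.*
2. *For every positive $p\in K$, $\ \limsup_{\sigma\to0}\sigma^2E_p\tau\le\Lambda_\alpha(p)$.*

*Moreover:*

3. *Every family of loops with property 1 has $\liminf_{\sigma\to0}\sigma^2E_p\tau\ge\Lambda_\alpha(p)$ at each positive $p\in K$ where $\psi$ is efficient.*

The next three sections give the proof. Until the pilot run is introduced, $\psi$ is assumed smooth near the whole of $S$.

### *The first requirement – Trust the error bar*

Imagine the event stream continuing after the loop stops. Let $N$ be the vector of counts after $n$ events, and let $x=N/n$. Let $N'$ be $N$ with one uniformly chosen event deleted, so that $N'=N-e_i$ with probability $x_i$.

A *schedule* is a function $L(N,y)\ge0$, defined for $n\ge n_1$, such that $\int L(N,y)\,dy\le1$ and

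$$L(N,y)\ \ge\ L^-(N,y):=E\,L(N',y)\qquad(n>n_1).$$

The following lemma is a version, for densities, of the reverse-time martingale construction in [14, 15].

**Lemma 1.** *Suppose that a loop has been specified up to event $n_1$. Suppose also that, given the counts $N$ at $n_1$, any report already made has sub-probability density $M(N,y)\le L(N,y)$. The loop can be continued so that*

$$P(\tau\le n,\ Y\in dy\mid N)=L(N,y)\,dy\qquad(n\ge n_1).\tag{1}$$

*If $L(N,y)\to f(y-\psi(p))$ for every $y$ as $n\to\infty$ and $x\to p$, where $f$ is a probability density, then $Y-\psi(p)$ has density $f$.*

*Proof.* For $n>n_1$ put $M=L^-$. At each $n\ge n_1$, if the loop is still running, stop with probability $\int(L-M)\big/\big(1-\int M\big)$. On stopping, draw $Y$ with density proportional to $L-M$.

This gives (1) at $n_1$. Given $N$, all orders of the events are equally likely, so the previous count vector has the law of $N'$. By induction, earlier reports have conditional density $L^-$, and the new step adds $L-L^-$. This proves (1).

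The density of $Y$ on $\{\tau<\infty\}$ is therefore $\lim_n E_pL(N,y)$. By the law of large numbers and Fatou's lemma this is at least $f(y-\psi(p))$. Since $f$ has mass one, equality holds almost everywhere. ∎

One inequality is used twice below. If $v\ge v'>0$ and a random vector $h$ satisfies $Ee^{\lambda\cdot h}\le e^{c_0+(v-v')|\lambda|^2/2}$ for all $\lambda$, then

$$E\,e^{-|z-h|^2/2v'}\le e^{c_0-|z|^2/2v}.\tag{2}$$

To see this, take $\lambda=z/v$ in $-|z-h|^2/2v'\le-\lambda\cdot(z-h)+v'|\lambda|^2/2$.

As an example, take a background-subtracted sum $\psi(x)=\sum w_ix_i$ whose weights span an interval of length $\ell>0$. Put

$$v_n=\sigma^2-\frac{\ell^2}{4}\sum_{j\ge n}j^{-2},\qquad L(N,y)=\frac{e^{-(y-\psi(x))^2/2v_n}}{\sqrt{2\pi}\,\sigma},$$

starting, with $M=0$, at the first $n$ for which $v_n>0$. Deleting an event changes $\psi(x)$ by a centred variable of range $\ell/(n-1)$. Hoeffding's lemma [16] and (2) show that $L$ is a schedule. The error is thus exactly Gaussian, and $P(\tau\le n)=\sqrt{v_n}/\sigma$.

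This simple loop has $E\tau=\infty$. For a finite mean, the schedule below also corrects for the bias and the actual covariance. Let $b(x)=\tfrac12\sum_ix_i\,\psi''(x)[e_i-x,e_i-x]$, let $a$ be a constant, and put

$$t=n\sigma^2,\qquad \kappa=\sigma t^{-5/4},\qquad z=\frac{y-\psi(x)+b(x)/n}{\sigma},$$

$$B=(1-\kappa)I-\frac{\Sigma(x)}t,\qquad v=1-\frac at,$$

$$F=\varphi_B(z),\qquad G=2(2\pi)^{-d/2}e^{-|z|^2/2v},\qquad L_\sigma(N,y)=\sigma^{-d}e^{-(d+1)\kappa}\min(F,G).$$

The function $F$ is accurate in the centre, and $G$ takes over in the far tails.

**Lemma 2.** *There are positive constants $a,c,C,t_0$, depending only on $\psi$, such that for all $\sigma\in(0,1]$ and $t\ge t_0$:*

*(a) $\min(F,G)\ge G/2$, and $F\le G$ whenever $|z|^2\le ct$;*

*(b) $0\le1-\int L_\sigma\,dy\le C(\kappa+e^{-ct})$;*

*(c) $L_\sigma$ is a schedule, and it tends to $\varphi_{\sigma^2I}(y-\psi(p))$ as $n\to\infty$ and $x\to p$.*

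*Proof.* First $a\ge2+\max_SV$ is taken large, and then $t_0$. Since $\kappa\le1/t$, we have $(v+1/t)I\preceq B\preceq I$ and $v\ge\frac12$. Hence

$$F/G\ge\tfrac12e^{|z|^2/2t}.\tag{3}$$

Also $\det B\ge\frac12$ for large $t_0$, so $F/G\le2^{-1/2}e^{a|z|^2/t}$. These two bounds give (a).

By (a), the missing mass is at most $(d+1)\kappa+P(|Z|^2>ct)$, where $Z$ is a standard Gaussian vector. This gives (b) after decreasing $c$. The limit in (c) is immediate from the definitions.

It remains to check the schedule inequality. Let $x',t',\kappa',z',B',v',F',G'$ denote the values at $N'$. Put $\rho=1/(n\sigma)=\sigma/t$, and write

$$z'=z-h,\qquad B'=B+H-\delta I,\qquad H=\frac{\Sigma(x)}t-\frac{\Sigma(x')}{t'},\qquad\delta=\kappa'-\kappa .$$

The mean value theorem gives $\rho^3t^{3/4}\le\delta\le C\rho^2$. The step $x'-x=-(e_i-x)/(n-1)$ has mean zero, so Taylor's theorem gives

$$E\psi(x')=\psi(x)+\frac{b(x)}{n^2}+O(n^{-3}),\qquad E\frac{b(x')}{n-1}=\frac{b(x)}n+\frac{b(x)}{n^2}+O(n^{-3}).$$

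Similarly, $h=-\rho g_i+O(\rho/n)$ and $EH=-\rho^2\Sigma(x)+O(\rho^2/n)$. As $1/n\le\rho$, it follows uniformly that

$$h=O(\rho),\qquad H=O(\rho^2),\qquad Eh=O(\rho^3),\qquad E(hh^T+H)=O(\rho^3).\tag{4}$$

*Suppose $G\le F$ at $(N,y)$.* For large $a$, Hoeffding's lemma and (4) give

$$Ee^{\lambda\cdot h}\le\exp\big(C\rho^4+a\rho^2|\lambda|^2/2\big).$$

Since $v-v'\ge a\rho^2$, inequality (2) yields $EG'\le e^{C\rho^4}G\le e^\delta G$.

*Suppose $F\le G$ at $(N,y)$.* By (3), $|z|^2\le2t$, so $\omega=\rho(1+|z|)\le1$. With $u=B^{-1}z$, expanding the inverse and the determinant gives

$$\log\frac{F'}F=u\cdot h-\tfrac12h^TB^{-1}h+\tfrac12\operatorname{tr}\big[(uu^T-B^{-1})(H-\delta I)\big]+O(\omega^3).$$

Exponentiating,

$$\frac{F'}F=1+u\cdot h+\tfrac12\operatorname{tr}\big[(uu^T-B^{-1})(hh^T+H-\delta I)\big]+O(\omega^3).$$

Now use (4), together with $|u|\ge|z|$ and $\operatorname{tr}B^{-1}\le2d$, to get

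$$EF'/F\le1-\tfrac12\delta|z|^2+d\delta+C\rho^3t^{1/2}(1+|z|^2).$$

Because $\delta\ge\rho^3t^{3/4}$, the last term is at most $\frac12\delta(1+|z|^2)$ for large $t_0$. Hence $EF'\le e^{(d+1)\delta}F$.

In both cases $E\min(F',G')\le e^{(d+1)\delta}\min(F,G)$. Multiplying by $\sigma^{-d}e^{-(d+1)\kappa'}$ gives $L_\sigma^-\le L_\sigma$. ∎

### *The second requirement – Stop early*

The schedule of Lemma 2 starts only after $t_0/\sigma^2$ events, which is too late. Most runs can instead end at the optimal count, by reporting the fit plus enough Gaussian noise to bring its covariance up to $\sigma^2I$. The task is to show that this early report fits underneath the schedule.

Two known facts are needed. Let $x$ be the frequency vector of $k$ events drawn without replacement from $n_1$ events with frequencies $q$.

First, suppose that $k\to\infty$, $k/n_1\to\mu<1$ and $q\to q_*$. The finite-population central limit theorem [17] says that $\sqrt k\,(x-q)$ tends in law to a centred Gaussian with covariance $(1-\mu)(\operatorname{diag}q_*-q_*q_*^T)$. Directions of zero limiting variance are covered by Chebyshev's inequality.

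Second, for $0\le\lambda<1$,

$$E\,e^{\lambda kD(x\|q)}\le(1-\lambda)^{-(m-1)}.\tag{5}$$

Agrawal [18] proved (5) for sampling with replacement, and Hoeffding's convex comparison [16] transfers it. Explicitly, draw with replacement until $k$ distinct events have appeared. Given this set, the frequency vector of the first $k$ draws has the set's frequency vector as its mean. Jensen's inequality applies because $e^{\lambda kD(\cdot\|q)}$ is convex.

**Lemma 3.** *Let $\beta>\alpha$, or $\beta=\alpha=\infty$. Let $U$ be open in $S$, and let $s>0$ and $0<\gamma<1$ satisfy*

$$V(x)\le(1-\gamma)s,\qquad r_\beta(x,q)\le(1-\gamma)s\qquad(x\in U,\ q\in S\setminus\{x\}).\tag{6}$$

*For each $\eta>0$ there are loops with error density $f_\sigma$, and with $\sigma^2E_p\tau$ uniformly bounded, for all $p\in S$ and $\sigma\in(0,1]$. They satisfy $\sigma^2E_p\tau\le s+\eta+o(1)$ as $\sigma\to0$, uniformly on compact subsets of $U$.*

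*Proof.* Take a large constant $T>\max(s,t_0)$, and put

$$k=\lceil s/\sigma^2\rceil,\qquad n_1=\lceil T/\sigma^2\rceil,\qquad L=(1-\varepsilon)L_\sigma+\varepsilon L_1 .$$

By Lemma 2, $L$ is a schedule from $n_1$ onwards, with limit $f_\sigma(y-\psi(p))$.

Let $x$ be the frequency vector after $k$ events. If $x\in U$, draw a centred Gaussian $W$ with covariance $I-\Sigma(x)/s$, which lies between $\gamma I$ and $I$. If also $|W|\le T^{1/4}$, propose the value $\psi(x)+\sigma W$.

Let $A(N,y)$ be the sub-probability density of this proposal given the counts $N$ at $n_1$. It does not depend on $p$. Accept the proposal, and stop, with the fixed probability

$$\theta=\min\Big\{1,\ \inf_{N,y:\ A>0}L(N,y)/A(N,y)\Big\}.$$

If there is no accepted proposal, count on to $n_1$ and apply Lemma 1 with $M=\theta A$. The error density is then exactly $f_\sigma$ for every $\sigma$ and $p$.

The main claim is that $\theta\to1$ as $\sigma\to0$. It suffices to show that $\limsup A/L\le1$ along any sequence of triples $(\sigma,N,y)$ with $\sigma\to0$. Put

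$$q=N/n_1,\qquad \zeta=\frac{y-\psi(q)}\sigma,\qquad \xi=\frac{\psi(x)-\psi(q)}\sigma .$$

The variable $z$ in $L_\sigma(N,y)$ equals $\zeta+O(\sigma)$, and

$$\sigma^dA=E\big[\varphi_{I-\Sigma(x)/s}(\zeta-\xi)\,;\ x\in U,\ |\zeta-\xi|\le T^{1/4}\ \big|\ N\big].\tag{7}$$

The integrand is at most $(2\pi\gamma)^{-d/2}$. By passing to subsequences we may treat two cases separately.

*The centre, $|\zeta|\le T^{1/3}$.* We may assume that $q\to q_*$ and $\zeta\to\zeta_*$. Then $x\to q_*$ in probability. If $q_*\notin\overline U$, the right side of (7) tends to zero.

Otherwise $V(q_*)\le(1-\gamma)s$. By the first fact and the delta method, $\xi$ tends in law to a centred Gaussian with covariance $(1/s-1/T)\Sigma(q_*)$. Convolving the two Gaussians gives

$$\limsup\sigma^dA\le\varphi_{I-\Sigma(q_*)/T}(\zeta_*).$$

For large $T$, Lemma 2(a) gives $\min(F,G)=F$ here. So $\sigma^d(1-\varepsilon)L_\sigma$ tends to this same positive value, as required.

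*The tails, $|\zeta|>T^{1/3}$.* On the event in (7) we have $|\xi|\ge|\zeta|-T^{1/4}$. By (6),

$$kD(x\|q)\ge\frac1{1-\gamma}\min\Big\{\tfrac12(|\zeta|-T^{1/4})^2,\ \beta/\sigma^2\Big\}.$$

Apply Markov's inequality to (5) with $\lambda=1-\gamma/2$, noting that $\lambda/(1-\gamma)\ge1+\gamma/2$. This gives

$$\sigma^dA\le C_\gamma\exp\!\big[-\tfrac12(1+\gamma/2)(|\zeta|-T^{1/4})^2\big]+C_\gamma e^{-\beta/\sigma^2},\tag{8}$$

where $C_\gamma=(2\pi\gamma)^{-d/2}(2/\gamma)^{m-1}$ does not depend on $T$.

For small $\sigma$ we have $|z|\le|\zeta|+1$. Also $v\ge1-a/T$ and $T^{1/4}/|\zeta|\le T^{-1/12}$. For large $T$, the first term of (8) is therefore at most $G/4$ throughout the tails. By Lemma 2(a), this is at most $\sigma^d(1-\varepsilon)L_\sigma$ for small $\sigma$.

The second term vanishes if $\beta=\infty$. Otherwise, note that $A>0$ confines $y$ to a fixed bounded set, on which $L_1$ is bounded below by Lemma 2(a). Since $\varepsilon=e^{-(\alpha+o(1))/\sigma^2}$ and $\beta>\alpha$, the second term is eventually at most $\sigma^d\varepsilon L_1$. Thus $A\le L$ in the tails, and $\theta\to1$.

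To bound the cost, use

$$E_p\tau\le k+n_1P_p(\text{no early stop})+\sum_{n\ge n_1}P_p(\tau>n).$$

By (1) and Lemma 2(b), the sum is at most $C\sigma^{-2}(\sigma+e^{-cT})$, with $C$ independent of $T$. This gives the uniform bound. On a compact subset of $U$, the probability that $x\notin U$ tends uniformly to zero, so

$$\sigma^2E_p\tau\le s+T\,P(|Z|>T^{1/4})+Ce^{-cT}+o(1).$$

Taking $T$ large completes the proof. ∎

**Proof of parts 1 and 2.** A short pilot run will choose among finitely many loops from Lemma 3. From here on, $\psi$ need only be smooth near $K$.

Fix a positive $p_0\in K$ and $\eta>0$, and write $\Lambda=\Lambda_\alpha(p_0)$. As $x,q\to p_0$ with $u=x-q\neq0$,

$$2D(x\|q)=(1+o(1))\sum_iu_i^2/p_{0i},\qquad\psi(x)-\psi(q)=\sum_iu_ig_i(p_0)+o(|u|).$$

The Cauchy–Schwarz inequality then gives

$$\limsup_{x,q\to p_0}r_\infty(x,q)\le V(p_0).\tag{9}$$

Away from $p_0$, the divergence $D(p_0\|\cdot)$ is bounded below, so $\Lambda$ is finite. For the same reason, and by (9), we can choose $\beta>\alpha$ close enough to $\alpha$ that

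$$r_\beta(p_0,q)<\Lambda+\eta\tag{10}$$

for all $q\ne p_0$ that lie in $K$ or near $p_0$. If $\alpha=\infty$, take $\beta=\infty$. By continuity, (10) holds for $q\neq p_0$ in a neighbourhood of $K$.

Choose a smooth cutoff $0\le\chi\le1$, supported in that neighbourhood and equal to one near $K$. Replace $\psi$ by

$$\psi(p_0)+\chi\cdot\big(\psi-\psi(p_0)\big).$$

The new map is smooth near $S$ and unchanged near $K$. Distances from $\psi(p_0)$ have only shrunk, so (10) now holds on all of $S\setminus\{p_0\}$.

There is a ball $U$ about $p_0$ on which $V(x)\le\Lambda+2\eta$ and $r_\beta(x,q)\le\Lambda+2\eta$ for all $q\ne x$. The first bound follows from continuity. If the second failed, there would be violating pairs with $x\to p_0$ and $q\to q_*$. This contradicts (9) if $q_*=p_0$, and contradicts (10) by continuity otherwise. So (6) holds with $s=\Lambda+3\eta$ and $\gamma=\eta/s$.

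The function $\Lambda_\alpha$ is lower semicontinuous at $p_0$, because $V$ and each $r_\alpha(\cdot,q)$ with $q\neq p_0$ are continuous there. Shrink $U$ so that $\Lambda\le\Lambda_\alpha(p)+\eta$ on $U\cap K$. Lemma 3 now supplies loops that are exact on all of $K$. On compact subsets of $U\cap K$ they have $\sigma^2E_p\tau\le\Lambda_\alpha(p)+5\eta+o(1)$.

For small $\eta$, the set $K_\eta=\{p\in K:\min_ip_i\ge\eta\}$ is compact and non-empty. Choose finitely many such balls which still cover it when shrunk to a third of their radii. Count $\lceil1/\sigma\rceil$ pilot events. Select a ball whose centre is within half its radius of the pilot frequencies, or any ball if there is none. Run that ball's loop on fresh events.

Every choice has the same error law on $K$ and a bounded scaled cost, so part 1 holds. Uniformly for $p\in K_\eta$, with probability tending to one, $p$ lies within two thirds of the selected radius from the selected centre. Hence

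$$\sigma^2E_p\tau\le\Lambda_\alpha(p)+6\eta\qquad(p\in K_\eta)$$

for all sufficiently small $\sigma$. Letting $\eta$ decrease to zero sufficiently slowly with $\sigma$ gives part 2. ∎

### *The third requirement – Waste no beam*

**Proof of part 3.** The argument is the classical change of measure of sequential analysis [19], which also underlies the lower bound in [12]. If $D(p\|q)$ is finite, Wald's identity shows that the divergence between the stopped records is $E_p\tau\,D(p\|q)$. Forming $Y$ cannot increase a divergence, so

$$E_p\tau\,D(p\|q)\ge D\big(\mathrm{law}_pY\,\|\,\mathrm{law}_qY\big).\tag{11}$$

Fix such a $q\in K$ with $\Delta=|\psi(p)-\psi(q)|>0$, and take $0<w<\Delta$. The event $\mathcal E=\{|Y-\psi(p)|\le w\}$ has

$$P_p(\mathcal E)\to1,\qquad P_q(\mathcal E)\le e^{-(\Delta-w)^2/2\sigma^2}+\varepsilon .$$

The right side of (11) is at least $P_p(\mathcal E)\log(1/P_q(\mathcal E))-\log2$. Letting $\sigma\to0$ and then $w\to0$ gives $\liminf\sigma^2E_p\tau\ge r_\alpha(p,q)$. For all other $q\neq p$, $r_\alpha(p,q)=0$.

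Now suppose that $V(p)>0$. Follow the curve in the definition of efficiency outwards from $p$, and let $q_\sigma$ be its first point with $|\psi(q_\sigma)-\psi(p)|=\sigma$. Then

$$D(p\|q_\sigma)=(1+o(1))\,\sigma^2/2V(p).$$

After a rotation, the laws of $(Y-\psi(p))/\sigma$ under $p$ and $q_\sigma$ tend to two standard Gaussians whose means are one unit apart. Divergence is lower semicontinuous, so the right side of (11) has lower limit at least $\frac12$. Hence $\liminf\sigma^2E_p\tau\ge V(p)$. ∎

### *How is the Loop Organised?*

The construction is summarised below as pseudocode modelled on the control script of [1]. The routine `count(j)` returns the histogram of the next `j` events.

```
BEGIN
plan = choose_plan(count(ceil(1/sigma)))   # pilot, then set aside
N = count(plan.k)
y = propose(plan, N)                       # fit plus noise, or nothing

IF NOT (exists(y) AND uniform() < plan.theta)
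    N = N + count(plan.n1 - plan.k)
    M = plan.theta * A(N)
    LOOP
        EXITIF (uniform() < mass(L(N) - M) / (1 - mass(M)))
        N = N + count(1)
        M = Lminus(N)
    ENDLOOP
    y = sample(L(N) - M)
ENDIF
END
```

### *Using the Result*

**Exactly Gaussian workspaces.** Take $\varepsilon=0$, and let $\psi$ be a monitor-normalised spectrum with the monitor fractions bounded below on $K$. The reported bins have independent Gaussian errors of exactly the stated size, although they share a monitor. Ordinary error propagation is then exact for any fixed weighted sum of those bins, so the underestimate described in [4] does not arise for such sums.

**Exact errors at the Cramér–Rao cost.** Take $\varepsilon=e^{-1/\sigma}$, so that $\alpha=0$. The report is unbiased, with covariance exactly $((1-\varepsilon)\sigma^2+\varepsilon)I$. For an efficient fit, $\sigma^2E_p\tau\to V(p)$.

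For $d=1$, the central 95% interval of $f_\sigma$ has half-width $(1.96\ldots+o(1))\sigma$. Centred on $Y$, it covers $\psi(p)$ with probability exactly 0.95, for every $p\in K$ and every $\sigma$. Thus the leading-order cost of the asymptotic rule in [6] is attained with exact coverage, for nonlinear fits with nuisance parameters.

**The price of Gaussian tails.** Take two channels, with $K=S$ and $\psi(p)=p_1$, so that $V=p_1p_2$. With $u=q_1-p_1$,

$$D(p\|q)=\frac{u^2}{2V}-\frac{u^3}3\big(p_1^{-2}-p_2^{-2}\big)+O(u^4).$$

Hence $\Lambda_\infty>V$ at every positive $p$ with $p_1\ne\frac12$.

For a weak peak with $p_1=0.01$, we have $V=0.0099$. The choice $q_1=0.7$ has $D(p\|q)<1.14$, which gives $\Lambda_\infty>0.208$. As $\sigma\to0$, every loop with purely Gaussian errors therefore needs over twenty times the beam of the loop with $\varepsilon=e^{-1/\sigma}$. The two error laws differ by at most $e^{-1/\sigma}$ in total variation.

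### *Final Remarks*

The count-until-accurate loop of [1] can be given an exactly prescribed error law. For efficient fits, the best possible cost is $\Lambda_\alpha(p)/\sigma^2$ to leading order.

Exactness holds at every accuracy $\sigma\le1$, but optimality is proved only as $\sigma\to0$ with $m$ and $d$ fixed. No rate is given for the remainder, whereas [12] obtains one for finitely many states. The constants in the general construction have not been evaluated, and computing $A$ and $\theta$ may be expensive when there are many channels. The report is randomised and the run length is unbounded. The guarantee concerns counting statistics for a stationary sample, and does not cover dead time or other systematic effects.
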